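\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\sh}{{\sf sh}}
\newcommand{\cont}{{\sf cont}}
\newcommand{\row}{{\sf row}}
\newcommand{\col}{{\sf col}}
\newcommand{\M}{{\sf M}}
\newcommand{\K}{{\sf K}}
\newcommand{\LR}{{\sf LR}}
\newcommand{\kr}{{\sf k}}
\newcommand{\tab}[1]{\begin{matrix}#1\end{matrix}}

\title{\bf A local proof of the 3-dimensional\\ RSK correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avella-Alaminos and Vallejo extended the RSK correspondence and its dual to
3-dimensional matrices with prescribed 1-marginals. Their proof rests on three
theorems about tableau insertion: the two correspondences of Knuth and Thomas'
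bijective form of the Littlewood-Richardson rule. We give a proof that assumes
none of them. It uses one local rule and one identity between two adjacent cells
of a growth diagram. The resulting bijections are explicit, and they yield the
description of certain Kronecker coefficients by minimal matrices.
\end{abstract}

\section{Introduction}

For a partition $\alpha$ of $n$, let $\chi^\alpha$ be the corresponding
irreducible character of the symmetric group ${\sf S}_n$. No general
combinatorial description is known for the Kronecker coefficients
\[
\kr(\alpha,\beta,\gamma)=\langle\chi^\alpha\otimes\chi^\beta,\chi^\gamma\rangle .
\]
Their analogues for permutation characters are more accessible, because they
count 3-dimensional matrices~\cite{sna}. Vallejo~\cite{val} used this to find
components of Kronecker products that are minimal in the dominance order, and
Avella-Alaminos and Vallejo~\cite{av} made the count bijective.

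To state their result, let $\lambda$, $\mu$, $\nu$ be compositions of $n$ with
$p$, $q$, $r$ nonnegative parts, and write $[m]=\{1,\dots,m\}$. Let
$\M(\lambda,\mu,\nu)$ be the set of $p\times q\times r$ matrices $A=(a_{ijk})$ of
nonnegative integers with {\bf 1-marginals}
\[
\sum_{j,k}a_{ijk}=\lambda_i,\qquad
\sum_{i,k}a_{ijk}=\mu_j,\qquad
\sum_{i,j}a_{ijk}=\nu_k ,
\]
and let $\M^*(\lambda,\mu,\nu)$ be its subset of binary matrices. The main
theorems of~\cite{av} encode the elements of these sets by triples
$(Q,P,(T,S))$. Here $Q$ and $P$ are semistandard tableaux of contents $\lambda$
and $\mu$, and $T$ and $S$ are Littlewood-Richardson multitableaux of type $\nu$
with the shapes of $Q$ and $P$. The contents of $T$ and $S$ are equal in the
integer case and conjugate in the binary case.

The construction in~\cite{av} cuts $A$ into levels, turns each level into a pair
of tableaux, and merges the tableaux. All the work lies in the last two steps,
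for which Knuth's two correspondences~\cite{knu} and a theorem of
Thomas~\cite{tho} are quoted. These steps can also be obtained from the theory of
commuting crystal operators on matrices~\cite{dk1,vl2}, or from the octahedron
recurrence~\cite{ktw,dk2}. If one only wants the equality of cardinalities, it
follows from character theory and the Littlewood-Richardson
rule~\cite[\S\S 2--3]{av}. That rule has a short proof by
cancellation~\cite{ste}, but this route does not exhibit a map.

In this paper we keep the outline of~\cite{av} and replace its three inputs by a
single computation. We attach a number $\delta(u,v)$ to a pair of vectors. Its
vanishing expresses both that two rows fit together in a tableau and that two
letters satisfy the lattice condition (Lemma~\ref{lem:dictionary}). We then check
that $\delta$ is conserved across two adjacent cells of a growth diagram
(Lemma~\ref{lem:two}). The merging step follows at once, and the dual
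correspondence is the special case in which columns are merged. The proof of the
main theorems quotes no result. In particular it needs no bumping paths, Knuth
relations, jeu de taquin, crystal operators or symmetric functions.

Several ingredients are due to others. Growth diagrams are Fomin's~\cite{fom},
and Lemma~\ref{lem:one} is the usual local rule for the RSK correspondence;
see~\cite{vl1,hop,pet}. The conclusion~\eqref{eq:conserved} that we draw from
Lemma~\ref{lem:two} is also known. As a statement about lattice words it goes
back to White~\cite{whi} (see also~\cite{sw}), and in crystal language it says
that RSK preserves string lengths~\cite{dk1,vl2,bfps}. What we contribute is its
direct proof from two cells, which we have not found in the literature, and the
reduction of both theorems of~\cite{av} to it. The closest argument we know is
the one by which Knutson, Tao and Woodward~\cite{ktw} propagate rhombus
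inequalities through an octahedron. Lemma~\ref{lem:two} is an equality of the
same nature, valid whether or not those inequalities hold.

The paper is organized as follows. Section~\ref{sec:growth} contains the local
rule and the identity. In Section~\ref{sec:lrm} we apply them to
Littlewood-Richardson multitableaux. The main theorems are stated and proved in
Section~\ref{sec:main}, and Section~\ref{sec:example} gives an example. In
Section~\ref{sec:minimal} we recover the application to Kronecker coefficients.

\section{Matrices and growth diagrams}\label{sec:growth}

A {\bf vector} is a sequence $u=(u_1,u_2,\dots)$ of nonnegative integers, almost
all zero. Finite sequences are completed with zeros. We write $|u|$ for the sum
of the coordinates and $(e,u)$ for the vector $(e,u_1,u_2,\dots)$. The
{\bf defect} of two vectors is the nonnegative integer
\[
\delta(u,v)=\max_{t\ge1}\,\bigl\{(v_1+\dots+v_t)-(u_1+\dots+u_{t-1})\bigr\}.
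\]
Separating the term $t=1$ from the others gives
\begin{equation}\label{eq:prefix}
\delta\bigl((e,u),(f,v)\bigr)=\max\{f,\ f-e+\delta(u,v)\}.
\end{equation}

For partitions $a$, $b$ we write $a\to b$ if $b/a$ is a horizontal strip, that
is, if $b_1\ge a_1\ge b_2\ge a_2\ge\cdots$. A semistandard skew tableau $X$ with
letters in $[m]$ is the same as a chain
$\gamma^0\to\gamma^1\to\dots\to\gamma^m$, in which the letter $i$ fills
$\gamma^i/\gamma^{i-1}$. We put $z^i(X)=\gamma^i-\gamma^{i-1}$, so that the
$t$-th coordinate of $z^i(X)$ counts the letters $i$ in row $t$. The word
{\bf tableau}, used alone, means a semistandard tableau with
$\gamma^0=\emptyset$. Shape and content are denoted by $\sh$ and $\cont$. The row
and column sum vectors of a matrix are denoted by $\row$ and $\col$.

\begin{lemma}\label{lem:one}
Let $b$, $c$ be partitions. The formulas
\begin{equation}\label{eq:rule}
g_0=e,\qquad g_t=\min(b_t,c_t)-a_t,\qquad d_t=\max(b_t,c_t)+g_{t-1}
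\qquad(t\ge1)
\end{equation}
define a bijection from the pairs $(a,e)$, where $a\to b$, $a\to c$ and $e$ is a
nonnegative integer, to the partitions $d$ with $b\to d$ and $c\to d$.
\end{lemma}

\begin{proof}
The conditions on $a$ say that, for each $t\ge1$, the integer $a_t$ lies in the
interval $[\max(b_{t+1},c_{t+1}),\,\min(b_t,c_t)]$. The conditions on $d$ say
that $d_{t+1}$ lies in the same interval, and that $d_1\ge\max(b_1,c_1)$. Now
$a_t\mapsto d_{t+1}$ is the reflection of that interval, and $e\mapsto d_1$ is
the translation by $\max(b_1,c_1)$.
\end{proof}

We call such a configuration a {\bf cell} with {\bf entry} $e$, and draw it as
\[
\begin{CD}
a @>{w}>> c\\
@V{u}VV @VV{\hat u}V\\
b @>>{\hat w}> d
\end{CD}
\]
Its {\bf edges} are the vectors $u=b-a$, $w=c-a$, $\hat u=d-c$ and $\hat w=d-b$.
Since $\max(b_t,c_t)=b_t+c_t-\min(b_t,c_t)$, rule~\eqref{eq:rule} gives, for
$t\ge1$,
\begin{equation}\label{eq:edges}
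g_t=\min(u_t,w_t),\qquad
\hat u_t=u_t-g_t+g_{t-1},\qquad
\hat w_t=w_t-g_t+g_{t-1}.
\end{equation}
By telescoping,
\begin{equation}\label{eq:sums}
\hat u_1+\dots+\hat u_t=e+u_1+\dots+u_t-g_t\qquad(t\ge0).
\end{equation}
In particular $|\hat u|=e+|u|$, and in the same way $|\hat w|=e+|w|$.

The next lemma is the heart of the paper.

\begin{lemma}\label{lem:two}
Let a cell with entry $e$, left edge $u$ and right edge $\hat u$ lie directly on
top of a cell with entry $f$, left edge $v$ and right edge $\hat v$. Then
\[
\delta(\hat u,\hat v)=\delta\bigl((e,u),(f,v)\bigr).
\]
\end{lemma}

\begin{proof}
Let $w$ and $g_t$ refer to the upper cell, and let $h_t$ be the analogue of $g_t$
for the lower cell. The top edge of the lower cell is $\hat w$, so
by~\eqref{eq:edges} we have $h_t=\min(v_t,\ w_t-g_t+g_{t-1})$ for $t\ge1$. Put
$u_0=e$, $v_0=f$ and
\begin{align*}
F_t&=(v_0+\dots+v_t)-(u_0+\dots+u_{t-1}) &&(t\ge0),\\
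\hat F_t&=(\hat v_1+\dots+\hat v_t)-(\hat u_1+\dots+\hat u_{t-1}) &&(t\ge1).
\end{align*}
We must show that $\max\hat F_t=\max F_t$. By~\eqref{eq:sums},
$\hat F_t=F_t+g_{t-1}-h_t$. Substituting the value of $h_t$ and using
$F_t-v_t=F_{t-1}-u_{t-1}$, we obtain
\[
\hat F_t=\max\bigl\{F_{t-1}-(u_{t-1}-g_{t-1}),\ \ F_t-(w_t-g_t)\bigr\}.
\]
Let $t$ run over the positive integers. On the right, $F_0$ occurs once,
diminished by $u_0-g_0=0$. Every other $F_t$ occurs twice, diminished once by
$u_t-g_t$ and once by $w_t-g_t$. The smaller of these two numbers is $0$, because
$g_t=\min(u_t,w_t)$. Hence the two maxima agree.
\end{proof}

For an $m\times p$ matrix $M$, let $M^i=(M_{ip},\dots,M_{i1})$ be its $i$-th row
read backwards.

\begin{prop}\label{prop:growth}
There is a bijection $\Gamma\colon M\mapsto(P,Q)$ from the $m\times p$ matrices
of nonnegative integers to the pairs of tableaux of equal shape, with letters in
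$[p]$ and $[m]$ respectively, such that $\cont(P)=\col(M)$, $\cont(Q)=\row(M)$
and
\begin{equation}\label{eq:conserved}
\delta\bigl(z^i(Q),z^{i+1}(Q)\bigr)=\delta(M^i,M^{i+1})\qquad(1\le i<m).
\end{equation}
\end{prop}

\begin{proof}
Put $\gamma^{0,j}=\gamma^{i,0}=\emptyset$. Working from the top left corner,
define $\gamma^{i,j}$ for $i\in[m]$ and $j\in[p]$ by Lemma~\ref{lem:one}, with
\[
(a,b,c,d)=(\gamma^{i-1,j-1},\gamma^{i,j-1},\gamma^{i-1,j},\gamma^{i,j}),
\qquad e=M_{ij}.
\]
This array is the {\bf growth diagram} of $M$. Let $P$ be its bottom side
$\gamma^{m,0}\to\dots\to\gamma^{m,p}$, and let $Q$ be its right side
$\gamma^{0,p}\to\dots\to\gamma^{m,p}$. Conversely, given $P$ and $Q$ of equal
shape, Lemma~\ref{lem:one} determines the other partitions and all the entries,
working from the bottom right corner. The partitions on the top and left sides
come out empty, since they are contained in $\gamma^{0,p}=\emptyset$ and
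$\gamma^{m,0}=\emptyset$ respectively. So $\Gamma$ is a bijection.

The vertical edges $z^{i,j}=\gamma^{i,j}-\gamma^{i-1,j}$ satisfy $z^{i,0}=0$,
$z^{i,p}=z^i(Q)$ and $|z^{i,j}|=M_{ij}+|z^{i,j-1}|$. Hence $\cont(Q)=\row(M)$,
and symmetrically $\cont(P)=\col(M)$. Finally, Lemma~\ref{lem:two},
equation~\eqref{eq:prefix} and induction on $j$ give
\[
\delta(z^{i,j},z^{i+1,j})
=\delta\bigl((M_{ij},\dots,M_{i1}),\,(M_{i+1,j},\dots,M_{i+1,1})\bigr),
\]
both sides being $0$ for $j=0$. The case $j=p$ is~\eqref{eq:conserved}.
\end{proof}

\section{Littlewood-Richardson multitableaux}\label{sec:lrm}

Read a semistandard skew tableau row by row from the top, each row from right to
left. It is a {\bf Littlewood-Richardson tableau} if, for every $i$, no initial
segment of this word has more letters $i+1$ than letters $i$. A
{\bf Littlewood-Richardson multitableau} of shape $\alpha$ is a sequence
$S=(S_1,\dots,S_r)$ of such tableaux, of shapes $\alpha(k)/\alpha(k-1)$, where
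$\emptyset=\alpha(0)\subseteq\dots\subseteq\alpha(r)=\alpha$. Its {\bf type} is
the sequence of sizes of the $S_k$.

\begin{lemma}\label{lem:dictionary}
(1) Let $x^1,\dots,x^p$ be vectors. The left-justified array whose $i$-th row is
weakly increasing with content $x^i$ is a tableau if and only if
$\delta(x^i,x^{i+1})=0$ for $1\le i<p$.

(2) A semistandard skew tableau $U$ is a Littlewood-Richardson tableau if and
only if $\delta(z^i(U),z^{i+1}(U))=0$ for all $i$.
\end{lemma}

\begin{proof}
(1) Every letter of row $i+1$ has a smaller letter directly above it if and only
if, for each $t$, row $i+1$ has no more letters $\le t$ than row $i$ has letters
$<t$.

(2) While row $t$ is read, the surplus of letters $i+1$ over letters $i$ is
greatest once its letters $i+1$ have been read and before its letters $i$ are. At
that moment the surplus is the $t$-th term in the definition of the defect.
\end{proof}

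By (2) and induction on $i$, the letter $i$ of a Littlewood-Richardson tableau
does not occur above row $i$. It follows that each partition shape carries
exactly one Littlewood-Richardson tableau, namely the one with row $i$ filled by
the letter $i$. Also by (2), the Littlewood-Richardson tableaux of content
$(1^s)$ are the vertical strips numbered $1,\dots,s$ from top to bottom.

We can now prove the statement that~\cite{av} takes from Thomas~\cite{tho}.

\begin{prop}\label{prop:merge}
There is a bijection $\Theta\colon(X_1,\dots,X_r)\mapsto(X,S)$ from the
$r$-tuples of tableaux with letters in $[p]$ to the pairs formed by a tableau $X$
with letters in $[p]$ and a Littlewood-Richardson multitableau
$S=(S_1,\dots,S_r)$ of shape $\sh(X)$, such that
\[
\cont(X)=\sum_k\cont(X_k),\qquad \cont(S_k)=\sh(X_k)\quad(k\in[r]).
\]
\end{prop}

\begin{proof}
A tableau with letters in $[p]$ has at most $p$ rows. Encode $(X_1,\dots,X_r)$ by
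the $rp\times p$ matrix $M$ for which $M^{(k-1)p+i}$ is the content of row $i$ of
$X_k$, for $i\in[p]$ and $k\in[r]$. By Lemma~\ref{lem:dictionary}(1), we obtain
exactly the matrices with $\delta(M^i,M^{i+1})=0$ for all $i<rp$ not divisible by
$p$. By Proposition~\ref{prop:growth}, $\Gamma$ maps these matrices bijectively
onto the pairs $(R,U)$ of tableaux of equal shape, with letters in $[p]$ and
$[rp]$, such that $\delta(z^i(U),z^{i+1}(U))=0$ for the same values of $i$.

Let $S_k$ be the part of $U$ occupied by the letters $(k-1)p+1,\dots,kp$, renamed
$1,\dots,p$. By Lemma~\ref{lem:dictionary}(2), the condition on $U$ says that
$S=(S_1,\dots,S_r)$ is a Littlewood-Richardson multitableau. Every such
multitableau of shape $\sh(R)$ arises from exactly one $U$: it has at most $p$
rows, so its letters lie in $[p]$. The row sums of $M$ give
$\cont(S_k)=\sh(X_k)$, and the column sums show that $\cont(R)$ is
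$\sum_k\cont(X_k)$ read backwards. Thus $(X_1,\dots,X_r)\mapsto(R,S)$ has all the
required properties, except that it reverses the content.

To correct this, apply what we have just proved with $r=1$. In that case $S$ is
determined by its shape, and its content equals its shape. We therefore get a
bijection $X\mapsto X^\sharp$ of the set of tableaux with letters in $[p]$ that
preserves shapes and reverses contents. For general $r$, define $X$ by
$X^\sharp=R$.
\end{proof}

Let $\alpha'$ denote the partition conjugate to $\alpha$.

\begin{prop}\label{prop:dual}
There is a bijection $\Gamma^*\colon B\mapsto(P,Q)$ from the binary $p\times q$
matrices to the pairs of tableaux with $\sh(Q)=\sh(P)'$, with letters in $[q]$
and $[p]$ respectively, such that $\cont(P)=\col(B)$ and $\cont(Q)=\row(B)$.
\end{prop}

\begin{proof}
Regard row $i$ of $B$ as the content of a one-column tableau $C_i$, possibly
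empty, and let $(P,S)=\Theta(C_1,\dots,C_p)$. We obtain exactly the pairs in
which every $S_i$ has content of the form $(1^{s_i})$. Such an $S$ is just a
chain of $p$ vertical strips from $\emptyset$ to $\sh(P)$. The conjugate chain is
a tableau $Q$ of shape $\sh(P)'$ and content $(s_1,\dots,s_p)=\row(B)$.
\end{proof}

\section{The correspondences}\label{sec:main}

Let $\K_{\alpha\lambda}$ be the set of tableaux of shape $\alpha$ and content
$\lambda$. Consider the pairs $(T,S)$ of Littlewood-Richardson multitableaux of
type $\nu$ and shapes $\alpha$ and $\beta$. Let $\LR(\alpha,\beta;\nu)$ consist
of those with $\cont(S_k)=\cont(T_k)$ for all $k$, and $\LR^*(\alpha,\beta;\nu)$
of those with $\cont(S_k)=\cont(T_k)'$ for all $k$. We write $\succcurlyeq$ for
the dominance order. The following are Theorems~4.1 and~4.2 of~\cite{av}; in
both, $\lambda$, $\mu$, $\nu$ are arbitrary compositions of $n$.

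\begin{theorem}\label{thm:integer}
There is an explicit bijection
\[
\Phi\colon\ \M(\lambda,\mu,\nu)\longrightarrow
\coprod_{\alpha\succcurlyeq\lambda,\ \beta\succcurlyeq\mu}
\K_{\alpha\lambda}\times\K_{\beta\mu}\times\LR(\alpha,\beta;\nu).
\]
\end{theorem}

\begin{theorem}\label{thm:binary}
There is an explicit bijection
\[
\Phi^*\colon\ \M^*(\lambda,\mu,\nu)\longrightarrow
\coprod_{\alpha\succcurlyeq\lambda,\ \beta\succcurlyeq\mu}
\K_{\alpha\lambda}\times\K_{\beta\mu}\times\LR^*(\alpha,\beta;\nu).
\]
\end{theorem}

\begin{proof}[Proof of both theorems]
The letters $1,\dots,i$ of a tableau lie in its first $i$ rows, so
$\K_{\alpha\lambda}$ is empty unless $\alpha\succcurlyeq\lambda$. We may
therefore let $\alpha$ and $\beta$ run over all partitions of $n$.

Cut $A$ into its levels $A_k=(a_{ijk})_{i,j}$, for $k\in[r]$. Put
$(P_k,Q_k)=\Gamma(A_k)$ in the integer case and $(P_k,Q_k)=\Gamma^*(A_k)$ in the
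binary case. By Propositions~\ref{prop:growth} and~\ref{prop:dual}, the matrices
$A$ with 1-marginals $\lambda$, $\mu$, $\nu$ correspond bijectively to the
sequences of pairs of tableaux such that
\[
\sum_k\cont(Q_k)=\lambda,\qquad \sum_k\cont(P_k)=\mu,
\]
and such that $\sh(Q_k)$ and $\sh(P_k)$ are equal, respectively conjugate,
partitions of $\nu_k$ for each $k$. Now put
\[
(Q,T)=\Theta(Q_1,\dots,Q_r),\qquad (P,S)=\Theta(P_1,\dots,P_r).
\]
By Proposition~\ref{prop:merge} this step is bijective. It turns the conditions
above into the conditions that $\cont(Q)=\lambda$, that $\cont(P)=\mu$, and that
$\cont(T_k)$ and $\cont(S_k)$ are equal, respectively conjugate, partitions of
$\nu_k$. Hence $A\mapsto(Q,P,(T,S))$ is the required bijection.
\end{proof}

\begin{remark}
For $r=1$ the first component of $\Theta$ is the identity, so $\Phi$ and $\Phi^*$
reduce to $\Gamma$ and $\Gamma^*$. Rule~\eqref{eq:rule} is symmetric in $b$ and
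$c$. Therefore, if $\Phi(A)=(Q,P,(T,S))$, then exchanging the first two indices
of $A$ produces $(P,Q,(S,T))$, as in~\cite[Remark~4.4]{av}.
\end{remark}

\begin{remark}\label{rem:insertion}
The proofs do not require a comparison with insertion, but two known facts
provide one. First, $\Gamma$ is Knuth's RSK correspondence~\cite{hop,pet}.
Second, let $\omega^*$ be obtained from a word $\omega$ by reversing it and
replacing each letter $j$ by $p+1-j$. Then the insertion tableau of $\omega^*$ is
the evacuation of that of $\omega$, and in particular has the same
shape~\cite[App.~A.1]{ful}.

The matrix $M$ in the proof of Proposition~\ref{prop:merge} encodes $\omega^*$,
where $\omega$ is the concatenation of the row words of $X_r,\dots,X_1$. So
$\sharp$ is evacuation, $X$ is the product of tableaux $X_r\cdots X_1$, and $S$
records the boxes created when $\omega$ is column inserted from right to left.
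Consequently $\Gamma^*$ is the dual RSK correspondence in the convention
of~\cite[\S5]{av}, and our tableaux $Q$ and $P$ are the ones constructed there.
\end{remark}

\section{An example}\label{sec:example}

Let $A$ be the binary $2\times3\times2$ matrix with levels
\[
A_1=\begin{bmatrix}1&1&0\\1&0&1\end{bmatrix},\qquad
A_2=\begin{bmatrix}0&1&1\\1&0&0\end{bmatrix}.
\]
Here $\lambda=(4,3)$, $\mu=(3,2,2)$ and $\nu=(4,3)$. Applying $\Gamma^*$ to the
levels gives
\[
P_1=\tab{1&1\\2\\3}\,,\qquad Q_1=\tab{1&1&2\\2}\,,\qquad
P_2=\tab{1&2\\3}\,,\qquad Q_2=\tab{1&1\\2}\,.
\]
We show the computation of $\Theta(P_1,P_2)$. The matrix $M$ lists the contents
of the rows of $P_1$ and $P_2$ backwards. Beside it is its growth diagram,
without the empty top and left sides.
\[
M=\left[\begin{array}{ccc}
0&0&2\\0&1&0\\1&0&0\\ \hline 0&1&1\\1&0&0\\0&0&0
\end{array}\right],
\qquad
(\gamma^{i,j})=\begin{array}{ccc}
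\emptyset&\emptyset&(2)\\
\emptyset&(1)&(2,1)\\
(1)&(1,1)&(2,1,1)\\ \hline
(1)&(2,1)&(3,2,1)\\
(2)&(2,2)&(3,2,2)\\
(2)&(2,2)&(3,2,2)
\end{array}
\]
The right side of the diagram is $S$, and the bottom side is $P^\sharp$. With
bars on the letters of $S_2$,
\[
S=\tab{1&1&\bar1\\2&\bar1\\3&\bar2}\,,\qquad
P^\sharp=\tab{1&1&3\\2&2\\3&3}\,,\qquad
P=\tab{1&1&1\\2&2\\3&3}\,.
\]
The same procedure applied to $(Q_1,Q_2)$ gives
\[
T=\tab{1&1&1&\bar1&\bar1\\2&\bar2}\,,\qquad
Q=\tab{1&1&1&1&2\\2&2}\,.
\]
The parts of $T$ have contents $(3,1)$ and $(2,1)$. Those of $S$ have the
conjugate contents $(2,1,1)$ and $(2,1)$.

\section{Minimal matrices and Kronecker coefficients}\label{sec:minimal}

For completeness we deduce the remaining main result
of~\cite[Thm.~6.6]{av}. The ideas of this section come from~\cite{val}
and~\cite[\S6]{av}.

Let now $\lambda$, $\mu$, $\nu$ be partitions of $n$, and let $\M(\lambda,\mu)$
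be the set of matrices of nonnegative integers with row sums $\lambda$ and column
sums $\mu$. Sorting the entries of $B\in\M(\lambda,\mu)$ gives a partition
$\pi(B)$. Let $\M_\nu(\lambda,\mu)$ consist of those $B$ with $\pi(B)=\nu$. We
say that $\nu$ is {\bf minimal} for $(\lambda,\mu)$ if this set is not empty and
no $B\in\M(\lambda,\mu)$ has $\pi(B)\prec\nu$. For $B\in\M_\nu(\lambda,\mu)$, let
$\overline B\in\M^*(\lambda,\mu,\nu')$ be the matrix whose $k$-th level has its
ones at the positions where $B_{ij}\ge k$.

We use the following standard facts~\cite{sag}. The permutation character
$\phi^\lambda$ equals $\sum_\alpha K_{\alpha\lambda}\chi^\alpha$, where
$K_{\alpha\lambda}=|\K_{\alpha\lambda}|$ is positive exactly when
$\alpha\succcurlyeq\lambda$, and $K_{\lambda\lambda}=1$. Conjugation reverses
dominance, and $\chi^{\sigma'}=\chi^\sigma\otimes\chi^{(1^n)}$. We also use
Snapper's formula~\cite[Thm.~7.1]{sna},
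\[
|\M^*(\lambda,\mu,\nu)|
=\langle\phi^\lambda\otimes\phi^\mu\otimes\phi^\nu,\chi^{(1^n)}\rangle .
\]

\begin{theorem}
Let $\nu$ be minimal for $(\lambda,\mu)$, and fix $Q\in\K_{\alpha\lambda}$ and
$P\in\K_{\beta\mu}$. Then $\kr(\alpha,\beta,\nu)$ is the number of
$B\in\M_\nu(\lambda,\mu)$ for which the first two components of
$\Phi^*(\overline B)$ are $Q$ and $P$. Moreover $\kr(\alpha,\beta,\gamma)=0$ for
all $\gamma\prec\nu$. So if $\chi^\nu$ occurs in $\chi^\alpha\otimes\chi^\beta$,
it is a minimal component.
\end{theorem}

\begin{proof}
For all partitions $\lambda$, $\mu$, $\gamma$ of $n$, the facts above give
\begin{equation}\label{eq:snapper}
|\M^*(\lambda,\mu,\gamma')|=\sum_{\alpha,\beta}K_{\alpha\lambda}K_{\beta\mu}
\sum_{\sigma\preccurlyeq\gamma}K_{\sigma'\gamma'}\,\kr(\alpha,\beta,\sigma).
\end{equation}
Comparing with Theorem~\ref{thm:binary} and inverting the unitriangular matrix
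$(K_{\alpha\lambda})$, we get
\begin{equation}\label{eq:lr}
|\LR^*(\alpha,\beta;\gamma')|
=\sum_{\sigma\preccurlyeq\gamma}K_{\sigma'\gamma'}\,\kr(\alpha,\beta,\sigma).
\end{equation}

Now let $\gamma\preccurlyeq\nu$ and $A\in\M^*(\lambda,\mu,\gamma')$, and let $B$
be the sum of the levels of $A$. Any $t$ entries of $B$ add up to at most
$\sum_k\min(t,\gamma'_k)=\gamma_1+\dots+\gamma_t$. Hence
$\pi(B)\preccurlyeq\gamma$, and minimality forces $\pi(B)=\gamma=\nu$. The
entries $B_{ij}\ge k$ are then the $\nu'_k$ largest entries of $B$, and they
attain the bound. So level $k$ of $A$ has all its $\nu'_k$ ones at their
positions, which means that $A=\overline B$.

Thus $\M^*(\lambda,\mu,\gamma')$ is empty for $\gamma\prec\nu$. Since
$K_{\alpha\lambda}K_{\beta\mu}>0$, equation~\eqref{eq:snapper} gives
$\kr(\alpha,\beta,\gamma)=0$ for these $\gamma$, and then~\eqref{eq:lr} gives
$|\LR^*(\alpha,\beta;\nu')|=\kr(\alpha,\beta,\nu)$. We have also shown that
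$B\mapsto\overline B$ is a bijection from $\M_\nu(\lambda,\mu)$ to
$\M^*(\lambda,\mu,\nu')$. By Theorem~\ref{thm:binary}, the matrices counted in
the statement therefore correspond to the elements of $\LR^*(\alpha,\beta;\nu')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{av} D.~Avella-Alaminos and E.~Vallejo, Kronecker products and the RSK
correspondence, arXiv:1003.4482.

\bibitem{bfps} B.~Brubaker, G.~Frieden, P.~Pylyavskyy and T.~Scrimshaw, Crystal
invariant theory I: Geometric RSK, arXiv:2112.00524.

\bibitem{dk1} V.~I. Danilov and G.~A. Koshevoy, Arrays and the combinatorics of
Young tableaux, \emph{Russian Math. Surveys} 60 (2005), 269--334.

\bibitem{dk2} V.~I. Danilov and G.~A. Koshevoy, The octahedron recurrence and
RSK-correspondence, arXiv:math/0703414.

\bibitem{fom} S.~Fomin, Schur operators and Knuth correspondences,
\emph{J. Combin. Theory Ser. A} 72 (1995), 277--292.

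\bibitem{ful} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{hop} S.~Hopkins, RSK via local transformations, arXiv:2510.22082.

\bibitem{knu} D.~E. Knuth, Permutations, matrices, and generalized Young
tableaux, \emph{Pacific J. Math.} 34 (1970), 709--727.

\bibitem{ktw} A.~Knutson, T.~Tao and C.~Woodward, A positive proof of the
Littlewood-Richardson rule using the octahedron recurrence, arXiv:math/0306274.

\bibitem{vl1} M.~A.~A. van Leeuwen, Spin-preserving Knuth correspondences for
ribbon tableaux, \emph{Electron. J. Combin.} 12 (2005), R10.

\bibitem{vl2} M.~A.~A. van Leeuwen, Double crystals of binary and integral
matrices, arXiv:math/0605420.

\bibitem{pet} L.~Petrov, From Yang--Baxter to Robinson--Schensted--Knuth,
arXiv:2609.18502.

\bibitem{sag} B.~E. Sagan, \emph{The Symmetric Group}, 2nd ed., Springer, 2001.

\bibitem{sw} M.~Shimozono and J.~Weyman, Graded characters of modules supported
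in the closure of a nilpotent conjugacy class, arXiv:math/9804036.

\bibitem{sna} E.~Snapper, Group characters and nonnegative integral matrices,
\emph{J. Algebra} 19 (1971), 520--535.

\bibitem{ste} J.~R. Stembridge, A concise proof of the Littlewood-Richardson
rule, \emph{Electron. J. Combin.} 9 (2002), N5.

\bibitem{tho} G.~P. Thomas, On Schensted's construction and the multiplication of
Schur functions, \emph{Adv. Math.} 30 (1978), 8--32.

\bibitem{val} E.~Vallejo, Plane partitions and characters of the symmetric group,
\emph{J. Algebraic Combin.} 11 (2000), 79--88.

\bibitem{whi} D.~E. White, Some connections between the Littlewood-Richardson
rule and the construction of Schensted, \emph{J. Combin. Theory Ser. A} 30
(1981), 237--247.

\end{thebibliography}

\end{document}
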